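\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Bs}{\mathbf B}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title{Log minimal models and the diminished base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a pseudo-effective divisor $D=K_X+B+M$ on a normal projective variety has a minimal model if $(X,B)$ is lc along the diminished base locus of $D$ and $M$ is a positive combination of Cartier divisors which are nef on that locus. Elsewhere the singularities and the signs of $B$ and $M$ are arbitrary. In particular, an effective $\R$-Cartier divisor on a projective klt variety has a minimal model if its diminished base locus contains no $K_X$-positive curve.
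\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Definitions and quoted results are collected in section 2.

Using ideas of Shokurov, Birkar \cite{B08} deduced the existence of log minimal models and Mori fibre spaces for klt pairs of dimension $d$ from termination of terminal log flips in dimension $d$. Recent preprints remove the termination hypothesis: see \cite{OAI} for projective generalized lc $\Q$-pairs and \cite{HW} for compact K\"ahler klt $\Q$-pairs. These results require the pair to be lc everywhere and its nef part to be nef everywhere.

A minimal model program (MMP) on $D$ only modifies the diminished base locus $\Bs_-(D)$, so one may hope that conditions along this set are enough. Hashizume \cite{H23} constructed good minimal models for $K_X+B+A$, where $B\ge0$ and $A$ is ample, when the non-lc locus avoids the non-nef locus and $K_X+B+A$ is semi-ample on the non-lc locus. We construct minimal models with no ample summand and no semi-ampleness, and we localise the effectivity of $B$ and the nefness of the nef part as well.

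\begin{thm}\label{main}
Let $X$ be a normal projective variety and $D=K_X+B+M$, where $B$ is an $\R$-divisor with $K_X+B$ $\R$-Cartier, and $M=\sum\mu_lM_l$ with $\mu_l>0$ real and $M_l$ Cartier. Assume that
\begin{enumerate}
\item near every point of $\Bs_-(D)$, $B$ is effective and $(X,B)$ is lc;
\item $M_l\cdot C\ge0$ for every $l$ and every curve $C\subseteq\Bs_-(D)$.
\end{enumerate}
Then for any ample $\R$-divisor $H$, the MMP on $D$ with scaling of $H$ (Definition \ref{d-mmp}) exists and terminates. It is an isomorphism near every point outside $\Bs_-(D)$. It ends with a minimal model of $D$ if $D$ is pseudo-effective, and with a Fano fibration otherwise.
\end{thm}

\begin{cor}\label{c-pairs}
Let $X$ be a normal projective variety and $B\ge0$ an $\R$-divisor such that $K_X+B$ is $\R$-Cartier and pseudo-effective. Then $K_X+B$ has a minimal model which is an isomorphism near the non-lc locus if and only if this locus is disjoint from $\Bs_-(K_X+B)$.
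\end{cor}

\begin{cor}\label{c-div}
Let $X$ be a projective klt variety and $D\ge0$ an $\R$-Cartier divisor. If $K_X\cdot C\le0$ for every curve $C\subseteq\Bs_-(D)$, then $D$ has a minimal model.
\end{cor}

The theorem contains the conclusion of \cite{B08} in every dimension (Remark \ref{r-ext}). Example \ref{exa} shows that (1) cannot be weakened to nefness of $D$ on the non-lc locus, even when that locus is a point, and that in (2) it is not enough to test $D$-negative curves. We do not prove termination of arbitrary sequences of flips. For projective klt pairs with $B$ or $K_X+B$ big, that is a theorem of Hashizume \cite{H26}.

The termination argument follows the strategy of Hacon and Wang \cite{HW}, which is based on preprints of OpenAI: multiplier ideals stabilise, limits of discrepancies form a countable set, and this bounds Cartier indices. We use one result from these preprints, Theorem \ref{t-val}. What we add is the construction of the MMP from the local hypotheses, and the extension of the termination argument to lc centres, real coefficients and the divisor $M$. Abundance is not used.

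\section{Basics}

A \emph{valuation} is a positive integer multiple of the order of vanishing along a prime divisor on some birational model. Log discrepancies $a(v,X,B)$ are extended by homogeneity, and $A_X(v):=a(v,X,0)$. For an $\R$-Cartier divisor $D$, we denote by $\ol D$ the b-divisor given by its pullbacks. All our b-divisors $E$ have this form on some model, and $v(E)$ is the multiplicity of $E$ along $v$.

If $X$ is projective, $\Bs(D)$ is the intersection of the supports of all $0\le R\sim_\R D$, and $\Bs_-(D):=\bigcup_{t>0}\Bs(D+tH)$ for any ample $H$. This set is $X$ if $D$ is not pseudo-effective.

\begin{defn}
A \emph{minimal model} of $D$ is a birational map $X\bir Y$ to a normal projective variety, extracting no divisor, such that the transform $D_Y$ is $\R$-Cartier and nef, and $\ol D-\ol{D_Y}$ is effective and positive along each contracted divisor.

A \emph{$D$-step} is a diagram $V\xrightarrow{f}T\leftarrow V^+$ of projective birational morphisms of normal varieties, such that $V\bir V^+$ extracts no divisor and both $-D$ and the transform $D^+$ are ample$/T$. By the negativity lemma \cite[3.39]{KM},
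\begin{equation}\label{e-supp}
\ol D-\ol{D^+}\ge0,\ \text{with support the inverse image of } f(\operatorname{Exc}f).
\end{equation}
\end{defn}

\begin{defn}\label{d-mmp}
The \emph{MMP on $D$ with scaling of $H$} starts with $X_1=X$. Given $X_i$, with transforms $D_i$ and $H_i$, put
$$\lambda_i=\inf\{t>0\mid D_i+tH_i\text{ is ample}\},\qquad L_i=D_i+\lambda_iH_i.$$
If $\lambda_i=0$ we stop with a minimal model. Otherwise we require $L_i$ to be semi-ample. It defines a contraction $f_i\colon X_i\to Z_i$, and $-D_i$ is ample$/Z_i$. If $\dim Z_i<\dim X$ we stop and call $f_i$ a \emph{Fano fibration}. If not, we require that a $D_i$-step $X_i\to Z_i\leftarrow X_{i+1}$ exists.

Since $L_i$ comes from $Z_i$, the divisor $H_{i+1}$ is $\R$-Cartier and $D_{i+1}+tH_{i+1}$ is ample for $t$ slightly below $\lambda_i$. Thus $\lambda_{i+1}<\lambda_i$. With $E_j=\ol{D_j}-\ol{D_{j+1}}\ge0$, we have
\begin{equation}\label{e-F}
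F_i(t):=\ol{D+tH}-\ol{D_i+tH_i}=\sum_{j<i}(1-t/\lambda_j)E_j.
\end{equation}
\end{defn}

\begin{rem}\label{r-known}
We use the following results.

(a) Let $X$ be normal and projective, $\Delta\ge0$, and $K_X+\Delta$ $\R$-Cartier. Let $L$ be a nef $\R$-divisor which is ample on the non-lc locus of $(X,\Delta)$. If $K_X+\Delta$ is negative on $(\ol{NE}(X)\cap L^\perp)\setminus\{0\}$, then this face is rational polyhedral and contractible, so $L$ is semi-ample. This follows from the cone and contraction theorem of Ambro and Fujino \cite[Theorem 1.1]{F}.

(b) Let $V\to T$ be a projective birational morphism of normal quasi-projective varieties, and $(V,\Delta)$ an lc pair with $-(K_V+\Delta)$ semi-ample$/T$. Then $(V,\Delta)$ has a good log minimal model, hence an lc model, over $T$; see \cite[Theorem 1.1]{B12}, \cite{HX} and, for real coefficients, \cite[Theorem 1.1]{H19}. If $V$ is $\Q$-factorial and klt, such a minimal model is reached by finitely many extremal divisorial contractions and flips$/T$, by \cite{BCHM} and \cite[Theorem 4.1]{B12}.
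\end{rem}

\begin{rem}\label{r-ext}
If $X$ is $\Q$-factorial and the class of $H$ is very general, all the $f_i$ are extremal. Indeed, only countably many models $Y$ are reached by extremal steps. For two non-proportional $D_Y$-negative curve classes $C,C'$, the equation $(H_Y\cdot C)(D_Y\cdot C')=(H_Y\cdot C')(D_Y\cdot C)$ defines a hyperplane in $N^1(X)$, and we choose $H$ outside all of these. So for a klt pair we obtain a log minimal model or a Mori fibre space in the sense of \cite{B08}.

For a klt pair over a quasi-projective base $Z$, compactify a small $\Q$-factorialisation to a $\Q$-factorial klt pair over a projective $\ol Z$, using \cite{BCHM}. Take $M$ to be $2\dim X+1$ times the pullback of an ample Cartier divisor on $\ol Z$. By the bound on lengths of extremal rays, all the contractions are over $\ol Z$, and we restrict them over $Z$.
\end{rem}

The next theorem comes from an OpenAI preprint. We quote it from \cite[Theorem 4.1]{HW}.

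\begin{thm}\label{t-val}
Let $(V_n,o_n)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension $\ge2$. Suppose a finite cyclic group $G_n$ acts on an affine representative, fixes $o_n$, and admits a semi-invariant generator of the canonical sheaf. Let $g_n\in G_n$. After passing to a subsequence, there are $C>0$, a positive integer $\ell$, and real-valued divisorial valuations $w_n$ centred at $o_n$, such that $A_{V_n}(w_n)\le C$ and $w_n(h)\equiv\ell\theta \pmod \Z$ for every nonzero semi-invariant rational function $h$ whose character takes the value $e^{2\pi\sqrt{-1}\theta}$ at $g_n$.
\end{thm}

Let $x$ be a closed point of a $\Q$-factorial klt variety $S$, and $N=(N_1,\dots,N_s)$ a tuple of Weil divisors. Define the finite group
$$\Gamma(x,N)=\Big\{\gamma\in(\R/\Z)^s\ \Big|\ \sum n_j\gamma_j=0\text{ if $n\in\Z^s$ and }\sum n_jN_j\text{ is Cartier at }x\Big\}.$$

\begin{lem}\label{l-val}
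Let $(S_n,x_n,N^{(n)})$ be a sequence of such data, with $s$ and $\dim S_n\ge1$ fixed, and let $\gamma_n\in\Gamma(x_n,N^{(n)})$. After passing to a subsequence, there are a positive integer $\ell$ and valuations $u_n$ centred at $x_n$ such that $A_{S_n}(u_n)$ is bounded and $u_n(N^{(n)})\equiv\ell\gamma_n\pmod{\Z^s}$.
\end{lem}

\begin{proof}
The case of curves is trivial. Otherwise, drop the index $n$ and let $\Lambda$ be the finite subgroup of the local class group at $x$ generated by $K_S$ and the $N_j$. The associated abelian cover $V$ of a neighbourhood of $x$ is \'etale in codimension one, has group $\operatorname{Hom}(\Lambda,\R/\Z)$, and has a single point over $x$. A divisor with class in $\Lambda$ pulls back to the divisor of a semi-invariant function whose character is that class. In particular $V$ is Gorenstein and klt, with a semi-invariant canonical generator.

Extend $[N_j]\mapsto\gamma_j$ to a character $g$ of $\Lambda$ and apply Theorem \ref{t-val} to $\langle g\rangle$. The restriction $u$ of $w$ to $\C(S)$ is divisorial and integer-valued, $A_S(u)=A_V(w)$, and $u(N_j)\equiv\ell\gamma_j$.
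\end{proof}

The following is an algebraic version of \cite[\S\S2--3]{HW}.

\begin{lem}\label{l-limit}
Let $W$ be a smooth projective variety, $G$ a Cartier divisor on $W$, and $0\le F_1\le F_2\le\cdots$ b-divisors with $\ol G-F_i$ nef. Put $\varphi(u)=\lim_iu(F_i)$. Then:
\begin{enumerate}
\item there are $c>0$ and $\eta_i\to0$ such that $\varphi(u)\le cA_W(u)$ and $\varphi(u)-u(F_i)\le\eta_iA_W(u)$ for all $u$;
\item there is a countable set $\mathcal E\subset\R$ containing the limit of every convergent sequence $\varphi(u_n)$ with $A_W(u_n)$ bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $m>0$. Take a projective log resolution $\pi\colon W'\to W$ on which $F_i$ descends, and let $\mathcal J_i=\pi_*\mathcal O(K_{W'/W}-\lfloor mF_i\rfloor)$. This is the ideal of functions $h$ with $u(h)+A_W(u)>m\,u(F_i)$ for all $u$, so it decreases with $i$. Let $P$ be very ample. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity,
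$$\mathcal J_i\otimes\mathcal O_W(K_W+mG+(\dim W+1)P)$$
is globally generated. The spaces of sections stabilise, so $\mathcal J_i$ equals a fixed ideal $\mathfrak a_m$ for $i\gg0$.

Since $-F_i$ is $\pi$-nef, there are $\Q$-divisors $F'\ge mF_i$ on $W'$, arbitrarily close to $mF_i$, with $-F'$ $\pi$-ample. Write $\mathcal O(-qF')=\mathfrak b\mathcal O_{W'}$ for an ideal $\mathfrak b$ on $W$. Subadditivity \cite[9.5.20]{L} gives $\mathfrak b\subseteq\mathcal J(\mathfrak b^{1/q})^q\subseteq\mathcal J_i^q$, hence $u(\mathcal J_i)\le u(F')$. Therefore, for $i\gg0$ and all $u$,
\begin{equation}\label{e-sand}
u(\mathfrak a_m)\le m\,u(F_i)\le m\,\varphi(u)\le u(\mathfrak a_m)+A_W(u).
\end{equation}
This proves (1), as $\mathfrak a_1$ has positive lc threshold.

For (2), choose a tower of log resolutions $W_m\to W_{m-1}$ of the $\mathfrak a_m$, with reduced snc divisors $\Xi_m$ containing the exceptional divisors over $W$, the inverse image of $\Xi_{m-1}$ and the divisor of $\mathfrak a_m$. Let $\mathcal E$ consist of $0$ and the numbers $\varphi(w)$, where $w$ is monomial with integer weights on some $(W_m,\Xi_m)$.

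Suppose $A_W(u_n)\le C$ and $\varphi(u_n)\to e$. The numbers $a(u_n,W_m,\Xi_m)$ are integers in $[0,C]$, nonincreasing in $m$. After taking a diagonal subsequence, they equal some $a_m$ for $n\gg0$. Choose $m_0$ with $a_m=a_{m_0}$ for $m\ge m_0$. Fix such an $m$ and $n\gg0$, and let $w$ be the monomial valuation on $(W_m,\Xi_m)$, possibly trivial, to which $u_n$ retracts. It agrees with $u_n$ on divisors supported in $\Xi_m$, and $A_W(w)\le C$. One such divisor is the difference between $K_{W_m}+\Xi_m$ and the pullback of $K_{W_{m_0}}+\Xi_{m_0}$. Hence $a(w,W_{m_0},\Xi_{m_0})=a_{m_0}-a_m=0$.

So $w$ is monomial on $(W_{m_0},\Xi_{m_0})$ with weights at most $C$, and lies in a finite set independent of $m$ and $n$. By \eqref{e-sand}, $|\varphi(u_n)-\varphi(w)|\le C/m$. Letting $m\to\infty$ gives $e\in\mathcal E$.
\end{proof}

\section{Proofs}

Assume the hypotheses of Theorem \ref{main}. Let $\Sigma$ be the closed set where $B$ is not effective or $(X,B)$ is not lc, and put $O_t=X\setminus\Bs(D+tH)$. Then $\Sigma\subseteq O_t$ for all $t>0$. In particular $D|_\Sigma$ is nef.

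\begin{prop}\label{p-steps}
Suppose the MMP has reached $X_i$ and $\lambda_i>0$. Then $L_i$ is semi-ample. If $f_i$ is birational, then $X_{i+1}$ exists and the following hold.
\begin{enumerate}
\item For $0<t<\lambda_i$, the maps from $X$ to $Z_i$ and $X_{i+1}$ are open immersions on $O_t$. We identify $\Sigma$ with its images.
\item Each $\ol{M_l}$ is nef over $Z_i$.
\item There is $\Delta\ge0$ on $X_i$ such that $(X_i,\Delta)$ is lc outside $\Sigma$, $K_{X_i}+\Delta\sim_\R cD_i/Z_i$ for some $c>0$, and $a(v,X_i,\Delta)\le a(v,X,B)+v(\ol D-\ol{D_i})$ for all $v$.
\end{enumerate}
\end{prop}

\begin{proof}
By induction we may assume (1) for the earlier steps. Write $\lambda=\lambda_i$, $L=L_i$, and fix $0<t<\lambda$. Let $B^-$ be the negative part of $B$, let $X'\to X$ be the normalised blow-up of $\mathcal O_X(-\lceil B^-\rceil)$, and let $Q$ be the effective Cartier divisor defined by this ideal. It lies over $\Sigma$. Let $Y$ be the normalised graph of $X'\bir X_i$. Choose $m>0$ such that $\ol M-Q+m(\lambda-t)\ol H$ is ample on $X'$.

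We claim that $\ol M-\ol Q+m\ol L$ is nef on $Y$. Let $C\subset Y$ be a curve. If $C$ maps into $\Bs(D+tH)$, then $\ol M\cdot C\ge0$ by hypothesis (2) of the theorem, $\ol Q\cdot C=0$ and $\ol L\cdot C\ge0$. Otherwise choose $0\le R\sim_\R D+tH$ not containing the image of $C$, and let $R_i$ be its transform on $X_i$. Since $\ol R-F_i(t)=\ol{R_i}\ge0$ and $F_i(t)\ge F_i(\lambda)\ge0$, we have
$$\ol L-(\lambda-t)\ol H\sim_\R\ol R-F_i(\lambda),\qquad 0\le\ol R-F_i(\lambda)\le\ol R.$$
Hence $\ol L\cdot C\ge(\lambda-t)\ol H\cdot C$, and the claim follows from the choice of $m$.

Fix $\eta>0$ such that $A=L+\eta H_i$ is ample. For $0<\delta\ll\epsilon\ll\lambda$, the divisor
$$\ol M-(1+\delta)\ol Q+m\ol L+\epsilon\ol H+\epsilon\ol A$$
is ample on $Y$, because $Y\to X'\times X_i$ is finite. Let $\Theta\ge0$ be a general divisor with small coefficients which is $\R$-linearly equivalent to it. Let $\Delta$ be the sum of the transforms on $X_i$ of $B$, $\Theta$ and $(1+\delta)Q$. Then $\Delta\ge0$ and
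$$K_{X_i}+\Delta\sim_\R(m+1+\epsilon)L-(\lambda-\epsilon-\epsilon\eta)H_i.$$
Moreover
$$\ol{K_{X_i}+\Delta}=\ol{K_X+B}+\ol\Theta+(1+\delta)\ol Q-F_i(\epsilon),$$
since the two sides are $\R$-linearly equivalent and have the same trace on $X_i$. As $0\le F_i(\epsilon)\le F_i(0)$, Bertini's theorem shows that $(X_i,\Delta)$ is lc outside $\Sigma$, and the inequality in (3) holds.

On $(\ol{NE}(X_i)\cap L^\perp)\setminus\{0\}$ the divisor $H_i$ is positive, so $K_{X_i}+\Delta$ is negative. Also $L|_\Sigma=(D+\lambda H)|_\Sigma$ is ample. By Remark \ref{r-known}(a), $L$ is semi-ample, and (3) follows.

Suppose $f_i$ is birational. For $x\in O_t$, choose $R$ as above avoiding $x$. Every curve contracted by $f_i$ is $R_i$-negative, so it avoids $x$. Thus $f_i$ is an isomorphism over a neighbourhood of $f_i(x)$. By Remark \ref{r-known}(b), $(X_i,\Delta)$ has an lc model over $Z_i\setminus\Sigma$. Gluing it with $O_t$ gives $X_{i+1}$ and proves (1). Finally, by (1), a curve on a common model which is contracted over $Z_i$ maps on $X$ to a point or into $\Bs(D+tH)$. This gives (2).
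\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The MMP exists by Proposition \ref{p-steps}. If it stops with $\lambda_i=0$ then $D$ is pseudo-effective, and if it stops with a Fano fibration then $D$ is not. Suppose that it is infinite, and put $\lambda=\lim\lambda_i$. Replacing $M$ by $M+\lambda H$ preserves the hypotheses and the $X_i$, so we may assume $\lambda=0$.

\medskip\noindent\emph{Step 1. Lifting to dlt models.}
Let $(V^1,B^1)$ be a $\Q$-factorial dlt blow-up of $(X\setminus\Sigma,B)$ \cite[Theorem 10.4]{F}, and let $D^1,M_l^1$ be the pullbacks of $D,M_l$. We construct an infinite sequence of extremal $D^k$-steps $V^k\to T^k\leftarrow V^{k+1}$ of $\Q$-factorial varieties, each over some $Z_i\setminus\Sigma$. Here $N^k$ denotes the transform on $V^k$ of a divisor $N$ on $V^1$. For each $i$, some $V^{k(i)}$ will map to $X_i\setminus\Sigma$, with $D^{k(i)}$ the pullback of $D_i$.

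For the models already constructed, put
$$\Phi^k=\ol{D^1}-\ol{D^k},\qquad P_l^k=\ol{M_l^k}-\ol{M_l^1}.$$
The $\Phi^k$ are effective and increasing. The $P_l^k$ are effective by Proposition \ref{p-steps}(2) and the negativity lemma. For $v$ centred outside $\Sigma$,
\begin{equation}\label{e-disc}
a(v,V^k,B^k)=a(v,X,B)+v(\Phi^k)+\sum\mu_l\,v(P_l^k).
\end{equation}
So $(V^k,B^k)$ is lc, and by \eqref{e-supp} all the earlier steps are isomorphisms at the generic points of its lc centres. Hence it is dlt.

If $k=k(i)$, then \eqref{e-disc} and Proposition \ref{p-steps}(3) show that the crepant pullback of $\Delta$ to $V^k$ is effective. Remark \ref{r-known}(b) gives a finite MMP over $Z_i\setminus\Sigma$, whose output is the required $V^{k(i+1)}$. It has at least one step, since $D_i$ is not nef$/Z_i$.

\medskip\noindent\emph{Step 2. Restriction to a stratum.}
Call $S\subseteq V^1$ a \emph{stratum} if it is $V^1$ or an lc centre, and all the steps are isomorphisms at its generic point. Its transforms are denoted $S^k$. There is $k_0$ such that, for $k\ge k_0$, every lc centre of $(V^k,B^k)$ comes from a stratum. Fix a minimal stratum $S$ such that $S^k$ meets the exceptional locus of $V^k\to T^k$ for infinitely many $k$. Then $\dim S\ge1$. Increasing $k_0$, we may assume that the steps with $k\ge k_0$ are isomorphisms near the strata strictly contained in $S^k$. From now on $k\ge k_0$.

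Adjunction gives a dlt pair $(S^k,B_{S^k})$ whose lc centres are the smaller strata \cite[4.16, 4.19]{K}. Let $\widetilde S^k$ be a small $\Q$-factorialisation of its klt locus \cite{BCHM}.

The b-divisors $\Phi^k$, $P_l^k$ and $E_j$ descend to models which are isomorphic to $V^1$ at the generic point of $S$, and they vanish near that point. So they restrict to effective b-divisors on $S$, which we evaluate at valuations $u$ of $\C(S)$. For $u$ centred on $S$, put
$$\varphi_k(u)=u(\Phi^k),\qquad\alpha_k(u)=a(u,S,B_S)+\varphi_k(u).$$
By adjunction, as in \eqref{e-disc},
\begin{equation}\label{e-adj}
a(u,S^k,B_{S^k})=\alpha_k(u)+\sum\mu_l\,u(P_l^k).
\end{equation}
If $\alpha_{k_0}(u)=0$, then by \eqref{e-supp} the centre of $u$ is an lc centre which survives to $V^{k_0}$, so it is a smaller stratum.

Choose a smooth projective model $W$ of $S$, mapping to $X$, such that $\alpha_{k_0}$ is the log discrepancy function of an snc divisor with coefficients $\le1$ on an open subset of $W$ which is proper over both $S$ and $S^{k_0}$. The components of coefficient $1$ lie over smaller strata. So there is $\epsilon>0$ such that every positive value of $\alpha_{k_0}$ is at least $\epsilon$, and
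\begin{equation}\label{e-klt}
\alpha_k(u)\ge\alpha_{k_0}(u)\ge\epsilon A_W(u)\quad\text{for $u$ centred on }\widetilde S^k.
\end{equation}

The $E_j$ are defined on projective models, so their restrictions are b-divisors over all of $W$. By \eqref{e-F}, the $F_i(\lambda_i)$ increase with $i$, and $\ol{D+\lambda_iH}-F_i(\lambda_i)=\ol{L_i}$ is nef. Hence Lemma \ref{l-limit} applies to their restrictions, with $G$ the pullback of a sufficiently ample divisor on $X$. As $\lambda_i\to0$, the limit is $\varphi(u)=\sum_ju(E_j)$, and $u(F_i(\lambda_i))\le\varphi_{k(i)}(u)\le\varphi(u)$. Thus
\begin{equation}\label{e-unif}
\varphi\le cA_W,\qquad0\le\varphi-\varphi_k\le\eta_kA_W\quad\text{with }\eta_k\to0.
\end{equation}

\medskip\noindent\emph{Step 3. Rational components of $\varphi_k$.}
There is an integer $q>0$, independent of $k$, such that $qN|_{S^k}$ is integral for every Weil divisor $N$ on $V^k$ whose support does not contain $S^k$. To see this, note that \eqref{e-adj} and the statements about the values of $\alpha_{k_0}$ hold on every stratum, after decreasing $\epsilon$. So on every stratum of $V^k$, a prime divisor which is not an lc centre has log discrepancy at least $\epsilon$. Now restrict one dimension at a time, from a stratum $R'$ to a divisorial stratum $R\subset R'$. At the generic point of a prime divisor of $R$, either $R'$ is smooth, or the pair is plt and $R'$ has a cyclic quotient singularity of some order $p$. In the second case the different has coefficient at least $1-1/p$ \cite[\S3.3]{K}, so $p\le1/\epsilon$. Thus $q=(\lfloor1/\epsilon\rfloor!)^{\dim X}$ works.

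Write $D^1=\sum_{p\ge0}c_pC_p$, where $C_0=K_{V^1}+\lfloor B^1\rfloor$ and $c_0=1$, and the other $C_p$ are the components of $\{B^1\}$ and the $M_l^1$, with their coefficients $c_p>0$. For $p\ge1$, put $z_{p,k}(u)=u(C_p^k|_{S^k})$ in the first case and $z_{p,k}(u)=u(P_l^k)$ in the second. These numbers are nonnegative. By \eqref{e-adj} and \eqref{e-klt},
\begin{equation}\label{e-bound}
\epsilon A_W(u)+\sum_{p\ge1}c_p\,z_{p,k}(u)\le A_{\widetilde S^k}(u)\quad\text{for $u$ centred on }\widetilde S^k.
\end{equation}

Rewrite $D^1=\sum_{j=1}^sr_jN_j$, where the $r_j$ are linearly independent over $\Q$ and the $N_j$ are integer combinations of the $C_p$. After rescaling, we may assume each $N_j$ is $q$ times a Cartier divisor. Put
$$y_k(u)=\big(u(\ol{N_j}-\ol{N_j^k})\big)_j\in\Q^s,\qquad\text{so that}\quad\varphi_k(u)=r\cdot y_k(u).$$
The vector $y_k$ depends only on the linear equivalence classes of the $N_j$. Move the Cartier divisors $N_j/q$ so that their supports do not contain $S$, and let $N^{(k)}$ be the tuple of pullbacks of the $-N_j^k|_{S^k}$ to $\widetilde S^k$. These are Weil divisors, and
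\begin{equation}\label{e-cong}
y_k(u)\equiv u(N^{(k)})\pmod{\Z^s}.
\end{equation}
We also have:
\begin{itemize}
\item[$(*)$] if $A_W(u)$ and all the $z_{p,k}(u)$ are bounded, then so is $y_k(u)$.
\end{itemize}
Indeed, for $p\ge1$ we have $u(\ol{C_p}-\ol{C_p^k})=z_{p,1}(u)-z_{p,k}(u)$, and $z_{p,1}$ is at most a constant times $A_W$. The term with $p=0$ is then bounded because $\varphi_k(u)$ is, by \eqref{e-unif}.

\medskip\noindent\emph{Step 4. The denominators of $y_k$ are bounded.}
We claim that the groups $\Gamma(x,N^{(k)})$, for all $k$ and all closed points $x\in\widetilde S^k$, have bounded order. If not, there are $k_n\to\infty$ and points $x_n$ whose groups $\Gamma_n$ have orders tending to infinity. We may assume that the $\Gamma_n$ converge in the Hausdorff metric to a closed subgroup of $(\R/\Z)^s$. This subgroup is infinite: if an integer $e>0$ killed it, then $e\Gamma_n$ would tend to $0$, hence be trivial for large $n$. So it contains the image of a line $\R\nu$ with $0\ne\nu\in\Z^s$.

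Fix $t\in\R$ and choose $\gamma_n\in\Gamma_n$ tending to $t\nu$. On a subsequence, Lemma \ref{l-val} gives $\ell$ and valuations $u_n$. By \eqref{e-bound} and $(*)$, both $A_W(u_n)$ and $y_{k_n}(u_n)$ are bounded. So we may assume that $y_{k_n}(u_n)$ tends to some $y$, and $y\in\ell t\nu+\Z^s$ by \eqref{e-cong}. By \eqref{e-unif}, $\varphi(u_n)\to r\cdot y$. Therefore $r\cdot y$ lies in the countable set $\mathcal E$ of Lemma \ref{l-limit}. Since $r\cdot\nu\ne0$, we get
$$t\in\bigcup_{\ell\ge1}\frac{\mathcal E+r\cdot\Z^s}{\ell\,(r\cdot\nu)}.$$
The right side is countable and independent of $t$, a contradiction.

By \eqref{e-cong}, there is thus an integer $I>0$ such that $y_k(u)\in\frac1I\Z^s$ for all $k$ and all $u$ centred on $\widetilde S^k$.

\medskip\noindent\emph{Step 5. Conclusion.}
For infinitely many $k$, choose a closed point of $S^k$ in the exceptional locus of $V^k\to T^k$, and a closed point of $S^{k+1}$ with the same image in $T^k$. Both lie in the klt loci. Apply Lemma \ref{l-val}, with $\gamma=0$, at points of $\widetilde S^k$ and $\widetilde S^{k+1}$ above them. Along a subsequence we obtain valuations $u_k$ and $u_k^+$ and, by \eqref{e-bound}, a constant $C$ with
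$$A_W(u_k),\ A_W(u_k^+),\ z_{p,k}(u_k),\ z_{p,k+1}(u_k^+)\le C.$$
Put $\delta_k=\varphi_{k+1}-\varphi_k$. By \eqref{e-supp}, it is positive at $u_k$ and at $u_k^+$.

The step is extremal, so $C_p^k\sim_\R\theta_{p,k}D^k/T^k$ for some real number $\theta_{p,k}$. Hence $z_{p,k}-z_{p,k+1}=\theta_{p,k}\delta_k$. Since the $z$'s are nonnegative,
$$\theta_{p,k}\,\delta_k(u_k)\le C,\qquad-\theta_{p,k}\,\delta_k(u_k^+)\le C.$$
Let $w_k$ be whichever of $u_k,u_k^+$ gives the smaller value of $\delta_k$. Then $|\theta_{p,k}|\,\delta_k(w_k)\le C$, so $z_{p,k}(w_k)$ and $z_{p,k+1}(w_k)$ are both at most $2C$. The valuation $w_k$ is centred on both $\widetilde S^k$ and $\widetilde S^{k+1}$. By $(*)$ and Step 4, the vectors $y_k(w_k)$ and $y_{k+1}(w_k)$ lie in a fixed finite set. So the positive numbers $\delta_k(w_k)$ take finitely many values. But $\delta_k(w_k)\le\eta_kC\to0$ by \eqref{e-unif}. This contradiction proves termination.
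\end{proof}

\begin{proof}[Proof of Corollary \ref{c-pairs}]
Sufficiency is the theorem with $M=0$. Conversely, suppose a minimal model $X\bir Y$ of $D=K_X+B$ is an isomorphism near $x$. On the normalised graph, $\ol D=\ol{D_Y}+E$ with $E\ge0$ avoiding $x$, and $\ol H\sim_\R A+E'$ with $A$ ample and $E'\ge0$ avoiding $x$. As $\ol{D_Y}+tA$ is ample, $x\notin\Bs(D+tH)$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-div}]
Choose $\epsilon>0$ with $(X,\epsilon D)$ klt, and apply the theorem with $B=\epsilon D$ and $M=-K_X$.
\end{proof}

The last example uses the irrational nef thresholds of abelian surfaces, an idea due to Cutkosky \cite{C}.

\begin{exa}\label{exa}
On the square $A$ of an elliptic curve, choose a smooth ample curve $V$ and a divisor $N$ such that $N-2V$ is very ample and $\tau=\sup\{t\mid N-tV\text{ is nef}\}>2$ is irrational. Let $X$ be the blow-up of the projective cone over $(A,N)$ along the copy of $V$ in the section at infinity. Denote by $F$ the exceptional divisor, by $L$ the pullback of that section, and by $A_\infty\sim L-F$ its strict transform. Let $S$ and $G$ be the strict transforms of the cones over $V$ and over a general member of $|N-2V|$. Then $K_X+A_\infty\sim0$ and $2S+G\sim L-2F$. So for $B=A_\infty+\frac14(2S+G)$ we have
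$$D:=K_X+B\sim_\Q\tfrac14(L-2F),$$
and the non-lc locus of $(X,B)$ is the vertex.

Let $X'\to X$ be the standard resolution of the vertex, with exceptional divisor $A_0\cong A$. Then
$$H^0(X,m(L-2F))=\bigoplus_{k=0}^mH^0(A,kN-(m+k)V),$$
and the $k$-th summand vanishes to order $k$ along $A_0$. Hence $L-2F$ is big, and its asymptotic order of vanishing along $A_0$ is the irrational number $1/(\tau-1)$. If $D$ had a minimal model $Y$, this order would be four times the multiplicity of $\ol D-\ol{D_Y}$ along $A_0$, which is rational. So $D$ has no minimal model, and neither has its pullback $D'$ to $X'$.

Finally, $D'=K_{X'}+B'+\frac14A_0$, where $B'$ is $A_0$ plus the strict transform of $B$. The pair $(X',B')$ is log smooth and lc. Since $D'$ is numerically trivial on $A_0$, the divisor $M=\frac14A_0$ is nonnegative on every $D'$-negative curve.
\end{exa}

\end{document}
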